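\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{On the Undecidability of Stationarity for Threshold Autoregressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a two-regime threshold autoregression, the basic model of
nonlinear time series, has a stationary distribution. An exact criterion for
order one has been known since 1984. We show that no effective criterion
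exists in general: for some \emph{fixed} order, no algorithm can tell from the
rational coefficients whether the process is geometrically ergodic or has no
stationary distribution at all. This holds for scalar series with threshold
zero, delay one and Gaussian noise. The proof makes a single threshold evaluate
a whole rectifier network, and controls the noise by truncation levels that
grow along the run. As by-products, we obtain the undecidability of stability
for linear systems switched by one hyperplane, and of stationarity for censored
autoregressions.
\end{abstract}

\maketitle

\section*{Introduction}

Linear autoregressions are convenient largely because their long-run behavior
can be read off the roots of a polynomial. Many series arising in ecology,
hydrology and economics, however, show asymmetries and cycles which no linear
law reproduces. The \emph{threshold autoregression} of Tong and
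Lim~\cite{TL80,Ton90} is the standard remedy. In its simplest form it consists
of two linear laws, with the last observation choosing between them:
\begin{equation}\label{eq:tar}
X_n=\begin{cases}
\alpha_1X_{n-1}+\dots+\alpha_pX_{n-p}+\eps_n&\text{if }X_{n-1}\le0,\\
\beta_1X_{n-1}+\dots+\beta_pX_{n-p}+\eps_n&\text{if }X_{n-1}>0.
\end{cases}
\end{equation}

Most of the statistical theory of this model assumes stationarity, so one would
like to know for which coefficients it holds. Petruccelli and
Woolford~\cite{PW84} answered this for $p=1$, and their answer was extended to
first-order models with several regimes~\cite{CPTW85} or a longer
delay~\cite{CT91}. For higher orders there are sufficient conditions, and sharp
ones under additional structural assumptions~\cite{CT85,CP99,BC07}. An exact
criterion for general $p$ has, to our knowledge, remained an open problem
(see~\cite{Ton90,Ton11} for accounts of the theory).

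Could the obstacle be computational? Stability is undecidable for piecewise
affine maps with arbitrarily many pieces~\cite{BBKPT01}, and for linear systems
with a saturation on every coordinate~\cite{BBKT01}. Among random systems, it
is undecidable for constrained random walks~\cite{Gam02} and, by a recent
theorem of Baeumer and Kresin~\cite{BK26}, for Hawkes processes with inhibition
and an unbounded number of types. All these constructions have many
nonlinearities at their disposal, whereas \eqref{eq:tar} has only one. Even
without noise, and with two \emph{arbitrary} matrices acting on the two sides
of a hyperplane, the best lower bound we know of is NP-hardness, due to Blondel
and Tsitsiklis, who left decidability open~\cite{BT99,BT00}.

Noise raises a further difficulty. A series which simulates a machine forever
receives infinitely many unbounded shocks, and any fixed tolerance is
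eventually exceeded. Breuvart, Dal Lago and Herrou~\cite[Section~4.2]{BDH21}
met the same difficulty when approximating geometric sampling in G\"odel's
$\mathbb T$. They truncate each sample at a level which is stored in the state
and raised after every draw. The failure probabilities then form a geometric
series, whose sum does not depend on the length of the computation. We carry
this idea over to \eqref{eq:tar}, where the stored level becomes the amplitude
of the series itself. Summable errors have also been used for chemical reaction
networks~\cite{SCWB08}. The closest work is~\cite{BK26}, whose overall plan we
share and do not claim: a mortal machine for halting inputs, and growth that
outruns the noise for the others. What is new here is that one scalar series
with one threshold can carry out this plan, from every initial state and in a
fixed order.

We prove that, for some fixed $p$, stationarity of \eqref{eq:tar} is
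undecidable (Theorem~\ref{thm:main}). The argument is organized as follows:
\begin{itemize}
\item We first turn a machine into a network of rectifiers which tolerates
  wrong decisions near zero, and which fades away when the machine stops. This
  is in Section~\ref{sec:programs}.
\item In Section~\ref{sec:embedding}, we fold the network into the coefficients
  of \eqref{eq:tar}.
\item Section~\ref{sec:stability} shows that a trajectory which does not decay
  is forced to run the network, and that an infinite run survives the noise
  with positive probability. The theorem follows, together with a negative
  answer to the question of Blondel and Tsitsiklis.
\end{itemize}

\section{Computing with One Threshold, Informally}

Write $z^+=\max(z,0)$, and consider first the recursion
$Y_n=(\sum_\ell h_\ell Y_{n-\ell})^+$. It has a single rectifier, which we want
to share among the nodes of a network. We cut time into periods of length $N$
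and give node $i$ the slot $\pi_i$ in each period. If the differences
$\pi_i-\pi_j$ are distinct modulo $N$, each weight of the network can be stored
at a lag of its own. Time-sharing a delayed neuron is a known device, see
\emph{e.g.}~\cite{SRV21}, where the weights vary with time. Ours cannot, so
nothing tells the recursion which slots are meant to be used. We therefore put
a large negative coefficient at every lag which is not congruent to a
difference of slots. Any three active nodes then silence all the idle slots.
One ambiguity remains: the mirror image of the slots has the same differences,
and runs the transposed network. We make sure that this one dies at once.

The recursion above is not of the form \eqref{eq:tar}, since it tests a linear
combination of past values. Let $q$ be the lag operator, and let the
coefficient $h_1=-J$ dominate all the others, so that $h(q)=-Jq(1-E(q))$ with
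$E$ small. Setting $X=(1-E)Y$, the argument of the rectifier becomes
$-JX_{n-1}$, which is the test we want. To express the recursion in terms of
$X$, we would need the infinite series $(1-E)^{-1}$, and we keep three terms of
it. The resulting rectifier may err when its argument is close to zero, and is
\emph{exact} otherwise.

These errors prevent us from simply switching the series off when the machine
stops, since a small residue could start a new computation. Instead, the
network keeps running with a shrinking amplitude, and goes on silencing the
idle slots forever.

\section{The Model and Its Skeleton}

Throughout, $\norm{\cdot}$ is the maximum norm and $z^-=(-z)^+$. A
\emph{trajectory} with noise $(\eps_n)_{n\ge1}$ is a real sequence
$(X_n)_{n>-p}$ satisfying \eqref{eq:tar} for all $n\ge1$. Its \emph{state} at
time $n$ is $\bX_n=(X_n,\dots,X_{n-p+1})$.

\subsection{Ergodicity}

We assume that the $\eps_n$ are independent and identically distributed, with
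$\mathbb E|\eps_1|<\infty$ and a continuous, everywhere positive density.
Gaussian noise is an example. The states then form a Markov chain on $\R^p$.
The conditional mean in \eqref{eq:tar} is bounded on bounded sets. Hence, for
$T\ge p$, the law of $\bX_T$ given $\bX_0$ has a density which is bounded below
when both arguments range over bounded sets.

A \emph{stationary distribution} is an invariant probability of this chain. The
chain is \emph{geometrically ergodic} if it has one, to which the law of
$\bX_n$ converges in total variation at a geometric rate, from every initial
state.

\begin{exa}
For $p=1$, the chain is ergodic exactly when $\alpha_1<1$, $\beta_1<1$ and
$\alpha_1\beta_1<1$~\cite{PW84}. Thus $\alpha_1$ may be arbitrarily large and
negative, provided $\beta_1$ is small. Our models will be of this
kind.\hfill$\boxtimes$
\end{exa}

The \emph{skeleton} is the recursion \eqref{eq:tar} with $\eps_n=0$. Since it
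is discontinuous, we need a slightly larger set of solutions. A \emph{free
trajectory} is a solution of the skeleton in which either regime may be used
whenever $X_{n-1}=0$. The following lemma is of a familiar
type~\cite{CT85,CP99}.

\begin{lem}\label{lem:erg}
If all free trajectories tend to $0$, then they do so at a uniform exponential
rate, and the chain is geometrically ergodic.
\end{lem}
\begin{proof}
Free trajectories are closed under positive scaling and pointwise limits, and
one step multiplies $\norm{\bX_n}$ by at most a constant. Suppose that for
every $T$ some free trajectory has $\norm{\bX_0}=1$ and $\norm{\bX_n}>1/2$ for
all $n\le T$. A diagonal argument would give one that does not tend to $0$. So
the norm is halved within a bounded time, which gives the exponential rate.

Choose $T\ge p$ such that $\norm{\bX_T}\le\norm{\bX_0}/4$ along free
trajectories. There is $\zeta>0$ such that $\norm{\bX_T}\le1/2$ whenever
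$\norm{\bX_0}\le1$ and $|\eps_1|,\dots,|\eps_T|\le\zeta$. Otherwise, a limit of
counterexamples would be a free trajectory contradicting the choice of $T$. By
scaling, every trajectory satisfies
\[
\norm{\bX_T}\le\tfrac12\norm{\bX_0}+\tfrac1{2\zeta}\max_{1\le n\le T}|\eps_n|.
\]
Let $P$ be the transition kernel and $V(x)=1+\norm x$. We obtain
$P^TV\le\frac34V+C\,\mathbf 1_S$ for a constant $C$ and a bounded set $S$. By
the density bound, $P^T$ is irreducible and aperiodic, and $S$ is a small set.
These conditions imply that $P^T$ is geometrically
ergodic~\cite[Theorem~15.0.1]{MT09}. Its invariant probability is unique, hence
invariant for $P$. Finally, $P$ does not increase total variation distances.
\end{proof}

\subsection{The Reduction: a Roadmap}

Fix a Turing machine $\U$ whose halting problem on binary words is undecidable.
The rest of the paper proves the following.

\begin{thm}\label{thm:main}
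There are an integer $p$ and an algorithm mapping each binary word $w$ to
vectors $\alpha,\beta\in\Q^p$ such that, for every noise as above:
\begin{enumerate}
\item if $\U$ halts on $w$, then the skeleton is globally exponentially stable
  and the chain is geometrically ergodic;
\item otherwise, the skeleton has an unbounded solution,
  $\norm{\bX_n}\to\infty$ with positive probability from every initial state,
  and there is no stationary distribution.
\end{enumerate}
\end{thm}

We go from $w$ to a stack machine, then to a rectifier program, and then to
$(\alpha,\beta)$. At each stage the size of the object is independent of $w$,
which enters only through a few words or rational numbers.

\section{Machines and Rectifier Programs}\label{sec:programs}

\subsection{Mortal Stack Machines}

A \emph{stack machine} with $s$ stacks is a finite set of rules
\[
r:\quad(v_{r,1},\dots,v_{r,s})\to(v'_{r,1},\dots,v'_{r,s}),
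\]
whose entries are finite words over a finite alphabet. A \emph{configuration}
is an $s$-tuple of finite or infinite words. Rule $r$ applies if each $v_{r,i}$
is a prefix of the $i$-th stack, and it replaces that prefix by $v'_{r,i}$. We
require that for any two rules $r\ne r'$ there is an $i$ such that neither of
$v_{r,i},v_{r',i}$ is a prefix of the other. The machine \emph{stops} when no
rule applies. It is \emph{mortal} if it stops from every configuration.

The next statement is a form of Hooper's theorem~\cite{Hoo66}. Its proof
combines his recursive calls with Bennett's history technique~\cite{Ben73};
compare~\cite{KO08} and~\cite[Proposition~3.2]{BK26}. We give the proof because
we need the number of rules to be fixed.

\begin{prop}\label{prop:mortal}
From $w$ one can compute a stack machine $\M_w$ and a finite configuration
$\kappa_0$ such that $\M_w$ is mortal if $\U$ halts on $w$, and the run from
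$\kappa_0$ is infinite otherwise. The alphabet and the numbers of stacks and
rules do not depend on $w$.
\end{prop}
\begin{proof}
View $\U$ as a stack machine on three \emph{work} stacks, holding its state and
the two halves of its tape. Its rules read only top symbols and never remove
the bottom markers of the tape. Its run is therefore unaffected by anything
lying under its three \emph{start words}.

The machine $\M_w$ also has two stacks $S_0,S_1$ for tokens $\bullet$ and
separators $\#$, a history stack, and a control stack. The control stack holds
the current program point above the pending return points. The main program
repeats forever ``push $\bullet$ on $S_0$; call $P_0$''. For $j\in\{0,1\}$ and
$\bar\jmath=1-j$, the procedure $P_j$ is:
\begin{enumerate}
\item Push the start words for $w$ on the work stacks, and $\#$ on
  $S_{\bar\jmath}$.
\item While the top of $S_j$ is $\bullet$: pop it; call $P_{\bar\jmath}$; push
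  $\bullet$ on $S_{\bar\jmath}$; apply a rule of $\U$ and push its name on the
  history stack.
\item While the top of $S_{\bar\jmath}$ is $\bullet$: pop it; pop a name from
  the history stack and undo that rule; call $P_{\bar\jmath}$; push $\bullet$
  on $S_j$.
\item Pop $\#$ from $S_{\bar\jmath}$, pop the start words, and return.
\end{enumerate}
A loop exits only on reading $\#$, and $P_j$ can return only to a point which
follows a call of $P_j$. If a prescribed action is impossible, no rule applies.
Each action takes a fixed number of rules, and $w$ occurs only in the words of
lines 1 and 4. In $\kappa_0$, control is at the main program, $S_0=\#$, and the
other stacks are empty.

Let $T\le\infty$ be the number of steps of $\U$ on $w$. The \emph{budget} of a
call of $P_j$ is the number of leading tokens on $S_j$. A call with budget $n$
makes calls with budgets $0,1,\dots$ in line 2, each followed by one step of
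$\U$, and undoes these steps in line 3. By induction, a call with finite budget
$n\le T$ returns with all stacks restored if its tokens are followed by $\#$,
and stops the machine otherwise. If $T<\infty$, a call with budget greater than
$T$ stops the machine when it attempts step $T+1$. In particular, the run from
$\kappa_0$ is infinite when $T=\infty$.

Now let $T<\infty$, and suppose that some configuration has an infinite run.
Every call made during this run has budget at most $T$, and returns with the
stacks restored. Successive calls made by the main program, or by the loop in
line 2, have increasing budgets. Those made by the loop in line 3 have
decreasing budgets. So control never reaches the main program, and every loop
ends. Hence the activations present on the initial control stack return one
after the other, and there are infinitely many of them.

Let the $k$-th of them be an activation of $P_{\bar\jmath}$, which returns with
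$n_k$ leading tokens on $S_{\bar\jmath}$. The next one is an activation of
$P_j$. If it resumes in line 2, it adds a token to $S_{\bar\jmath}$. If it
resumes in line 3, it adds one to $S_j$. In both cases, line 3 then moves all
leading tokens of $S_{\bar\jmath}$ to $S_j$, and makes a call with budget at
least $n_k-1$ if $n_k\ge1$. Thus $n_k\le T+1$ and $n_{k+1}\ge n_k+1$ for every
$k$, which is absurd.
\end{proof}

\subsection{Mapping to Rectifiers}

We encode stacks by real numbers in the usual way~\cite{Moo90,SS95}. Let the
alphabet be $\{1,\dots,b\}$ with $b\ge2$, and put $B=2b+1$ and
$\gamma_j(\xi)=(2j-1+\xi)/B$. The intervals $\gamma_j([0,1])$ are disjoint and
lie in $[1/B,1-1/B]$. For a word $v=j_1\cdots j_n$, let
$\gamma_v=\gamma_{j_1}\circ\dots\circ\gamma_{j_n}$, an affine map of slope
$B^{-n}$. Let $\mu\ge1$ bound the lengths of all words in the rules and in
$\kappa_0$, and set
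\[
\rho=4B^{\mu}.
\]
Stack values $x\in\R^s$ are measured against a \emph{unit} $u$. For each rule
$r$ and stack $i$, the following expressions are linear forms in $(x,u)$:
\[
\psi_{r,i}=u\,\gamma_{v_{r,i}}^{-1}(x_i/u),\qquad
g_{r,i}=u\,\gamma_{v'_{r,i}}(\psi_{r,i}/u).
\]
Write $g_r=(g_{r,i})_i$, and let $\Lf_r$ be the list of the $2s$ forms
$\psi_{r,i}$ and $u-\psi_{r,i}$. The boxes
\[
Q_r=\{x\mid\lambda(x,1)\ge0\text{ for all }\lambda\in\Lf_r\}
=\prod_i\gamma_{v_{r,i}}([0,1])
\]
are compact and pairwise disjoint.

\begin{lem}\label{lem:decode}
If $\M_w$ is mortal, there is no infinite sequence with $x^k\in Q_{r_k}$ and
$x^{k+1}=g_{r_k}(x^k,1)$.
\end{lem}
\begin{proof}
For $\xi\in[0,1]$, let $\mathrm{wd}(\xi)$ be the longest word, finite or
infinite, all of whose finite prefixes $v$ satisfy $\xi\in\gamma_v([0,1])$.
Then $\mathrm{wd}(\gamma_v(\xi))=v\cdot\mathrm{wd}(\xi)$. Applying
$\mathrm{wd}$ to each coordinate turns such a sequence into an infinite run.
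\end{proof}

Since the boxes are disjoint, we can compute a rational $L\ge10B$ such that
\begin{equation}\label{eq:L}
g_{r',i}(x,1)-L\sum_{\lambda\in\Lf_{r'}}\lambda(x,1)^-\le-1
\qquad\text{for all }r'\ne r,\text{ all }i,\text{ and }x\in Q_r.
\end{equation}
The \emph{program} of $w$ is the following list of nodes, where $\lambda$ ranges
over $\Lf_r$. It updates the \emph{registers} $R=(x,u,a)$, where $a$ is a flag
which stays high as long as the machine runs.
\begin{align*}
\text{First layer:}\quad&\bar u=u^+,\qquad d=(2u-a)^+,\qquad d'=(3u-a)^+,\\
&e_{r,\lambda}=(-\lambda(x,u))^+,\qquad
 e'_{r,\lambda}=(u/B-\lambda(x,u))^+;\\
\text{Second layer:}\quad&
 t_{r,i}=\Bigl(g_{r,i}(x,u)-L\sum_\lambda e_{r,\lambda}\Bigr)^+,\qquad
 f_r=\Bigl(4u-Ld'-L\sum_\lambda e'_{r,\lambda}\Bigr)^+;\\
\text{Outputs:}\quad&\hat x_i=\Bigl(\rho\sum_rt_{r,i}\Bigr)^+,\quad
 \hat u=\bigl(\rho\bar u-(\tfrac\rho2-\tfrac14)d\bigr)^+,\quad
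 \hat a=\Bigl(\rho\sum_rf_r\Bigr)^+;\\
\text{Guard:}\quad&\sigma=\Bigl(-\hat u-\hat a-\sum_i\hat x_i\Bigr)^+;\\
\text{Registers:}\quad&x_i=(\hat x_i+\sigma)^+,\qquad u=(\hat u+\sigma)^+,
 \qquad a=(\hat a+\sigma)^+.
\end{align*}
Number the nodes $1,\dots,M$ in this order. The number $M$ does not depend on
$w$. Each node $i$ takes the positive part of its \emph{input}, a combination
with rational weights $W_{ij}$ of the latest values of the other nodes $j$. No
two nodes read each other, so
\begin{equation}\label{eq:nocycle}
W_{ij}W_{ji}=0.
\end{equation}
In an exact evaluation the guard is $0$. Its purpose will appear in
Lemma~\ref{lem:transpose}.

\subsection{Approximate Evaluation}

\begin{defi}
Let $0\le\eta\le\omega$, and let all coordinates of $R=(x,u,a)$ be at least
$-\omega$. An \emph{$(\omega,\eta)$-evaluation from $R$} assigns values to the
nodes, in order. A node with input $z$ gets a value within $\omega$ of $z^+$,
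and within $\eta$ of $z^+$ if $|z|>\omega$. The new register values are written
$R'=(x',u',a')$.
\end{defi}

We say that $R$ is \emph{good for $r$} if $u>0$, $a\ge5u/2$, and
$\lambda(x,u)\ge u/(2B)$ for all $\lambda\in\Lf_r$. It is \emph{good} if it is
good for some rule. The point of the next lemma is that, from a good $R$, the
larger tolerance $\omega$ has no effect on $x'$ and $u'$.

\begin{lem}\label{lem:prog}
One can compute $C_0\ge1$ and $0<c_0\le1$ such that every
$(\omega,\eta)$-evaluation from $R$ satisfies:
\begin{enumerate}
\item all values have modulus at most $C_0(\norm R+\omega)$, and
  $\norm{R'}\le C_0(u^++\omega)$.
\end{enumerate}
If moreover $u>0$ and $\omega\le c_0u$, then:
\begin{enumerate}
\setcounter{enumi}{1}
\item $u'\ge u/3$, $\norm{R'}\le6C_0u'$, and $\bar u,\hat u\ge u'/(2\rho)$.
\item If $R$ is good for $r$, then $\norm{x'-\rho g_r(x,u)}\le C_0\eta$ and
  $|u'-\rho u|\le C_0\eta$. If also $a\ge3u$ and $\lambda(x,u)\ge u/B$ for all
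  $\lambda\in\Lf_r$, then $a'\ge3u'$.
\item If $R$ is not good, then $a'\le u'/(8\rho)$. If $a\le u/(8\rho)$, then
  $u'\le2u/3$.
\end{enumerate}
\end{lem}
\begin{proof}
Below, $C$ denotes constants computable from the weights. We take $C_0$ larger
than all of them, and then $c_0\le1/(24\rho C_0)$ small enough.

Consider first an exact evaluation from nonnegative registers. We have
$g_{r,i}\le u+(\psi_{r,i}-u)^+$, and $(\psi_{r,i}-u)^+$ is one of the
$e_{r,\lambda}$. Hence $t_{r,i}\le u$. Also $f_r\le4u$ and $\sigma=0$. Since
$(2u-a)^+\le2u$,
\[
u/2\le\hat u=u'\le\min(\rho u,\ u/2+\rho a).
\]
As $z\mapsto z^+$ is $1$-Lipschitz, an $(\omega,\eta)$-evaluation is within
$C\omega$ of the exact evaluation from the positive part of $R$. This gives (1)
and (2). It also gives the second half of (4), because
$\frac12+\frac18+\frac1{24}=\frac23$.

If $R$ is not good for $r$, then either $3u-a>u/2$, or
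$u/B-\lambda(x,u)>u/(2B)$ for some $\lambda\in\Lf_r$. As $L\ge10B$, the input
of $f_r$ is at most $-u+C\omega$. If this holds for all $r$, then
$a'\le C\omega\le u/(24\rho)\le u'/(8\rho)$. This completes (4).

Finally, let $R$ be good for $r$. The inputs of $d$ and of all $e_{r,\lambda}$
are at most $-u/(2B)$, and that of $\bar u$ is $u$. These nodes are thus
computed up to $\eta$. The input of $t_{r,i}$ is then within $C\eta$ of
$g_{r,i}(x,u)\ge B^{-\mu}u/(2B)$. For $r'\ne r$, the input of $t_{r',i}$ is at
most $-u+C\omega$ by \eqref{eq:L}. So $t_{r,i}$ and $t_{r',i}$ are within
$C\eta$ of $g_{r,i}(x,u)$ and $0$, respectively. In turn, the inputs of
$\hat x_i$ and $\hat u$ exceed $\omega$, that of $\sigma$ is below $-\omega$,
and those of the registers $x_i$ and $u$ exceed $\omega$. This proves the first
half of (3). Under the additional hypotheses, $d'$ and all $e'_{r,\lambda}$ are
at most $\omega$. Hence $a'\ge4\rho u-C\omega\ge3u'$.
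\end{proof}

The \emph{transposed program} visits the nodes in the reverse order, and its
node $i$ reads node $j$ with weight $W_{ji}$.

\begin{lem}\label{lem:transpose}
Run the transposed program repeatedly, each node getting a value within
$\omega$ of the positive part of its input. After the first complete pass, all
new values have modulus at most $C\omega$, where $C$ is computable from the
weights.
\end{lem}
\begin{proof}
A pass begins with the registers, whose values are at least $-\omega$. The
guard then reads their sum, and each output reads its own register minus the
guard. Hence all outputs are at most $C\omega$ in modulus. The second layer
reads only outputs, and the first layer reads only outputs and the second
layer. The registers of the next pass read only these two layers, and the next
guard reads only those registers.
\end{proof}

\section{From Programs to Autoregressions}\label{sec:embedding}

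We now fold the program into a single series. From here on, $c$ and $C$ denote
positive constants computable from the program alone, which may change from
line to line. Two large integers $K$ and $J$ will be chosen after them, in this
order. The constants hidden in $O(\cdot)$ may depend on $K$ and $J$.

\subsection{Frames}

Put $\pi_i=10^i$ for $1\le i\le M$, let $\Pi=\{\pi_1,\dots,\pi_M\}$, and let
$N=10^{M+1}$. A relation $\sum_ik_i\pi_i\equiv0\pmod N$ with integers $k_i$ and
$\sum_i|k_i|\le6$ forces all $k_i$ to vanish. In particular, the differences
$\pi_i-\pi_j$ with $i\ne j$ are nonzero and distinct modulo $N$.

Two residues modulo $N$, or two times, are \emph{compatible} if their
difference is congruent to some $\pi_i-\pi_j$, possibly with $i=j$. A
\emph{frame} is a set of residues of the form $\theta+\Pi$ (a \emph{direct}
frame) or $\theta-\Pi$ (a \emph{mirrored} one).

\begin{lem}\label{lem:frame}
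Three distinct, pairwise compatible residues lie in a frame. A residue which is
compatible with three distinct elements of a frame belongs to that frame.
\end{lem}
\begin{proof}
Let $i\ne j$ and $k\ne l$. If $\pi_i-\pi_j$ and $\pi_k-\pi_l$ are compatible,
then $i=k$ or $j=l$. Indeed, nothing would otherwise cancel in
$\pi_i-\pi_j-\pi_k+\pi_l$, and this could not be congruent to a single
difference.

For the first claim, translate the residues to $0$, $\pi_i-\pi_j$ and
$\pi_k-\pi_l$. They lie in $\Pi-\pi_j$ if $j=l$, and in $\pi_i-\Pi$ if $i=k$.
For the second, translate and reflect so that the frame is $\Pi-\pi_j$ and the
three elements are $0$, $\pi_i-\pi_j$ and $\pi_k-\pi_j$, with $i,j,k$ distinct.
A nonzero residue compatible with $0$ has the form $\pi_{i'}-\pi_{j'}$. If
$j'\ne j$, compatibility with the other two would give both $i'=i$ and $i'=k$.
\end{proof}

\subsection{The Coefficients}

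A lag $\ell\in\{1,\dots,3N\}$ is \emph{forbidden} if it is not compatible with
$0$. The lag $1$ is forbidden. Define $h(q)=\sum_{\ell=1}^{3N}h_\ell q^\ell$ by
\[
h_\ell=\begin{cases}
W_{ij}&\text{if }\ell<N\text{ and }\ell\equiv\pi_i-\pi_j\pmod N,\\
0&\text{if }\ell\ge N\text{ and }\ell\text{ is not forbidden},\\
-K&\text{if }\ell\ge2\text{ is forbidden},\\
-J&\text{if }\ell=1.
\end{cases}
\]
Let $H=\sum_{\ell\ge2}|h_\ell|$, which depends on $K$ but not on $J$. Put
\[
\delta=2\cdot4^{12}H^3/J.
\]
Once $K$ is fixed, we can make $\delta$ as small as we wish by increasing $J$.
We always assume $\delta\le1$, so that $J\ge H\ge K$.

Write $h=-Jq(1-E)$. The polynomial $E$ has no constant term, and the moduli of
its coefficients sum to $H/J$. Let $D=1+E+E^2$ and $p=9N-2$. The model
associated with $w$ is given by
\begin{equation}\label{eq:coeffs}
\sum_{\ell=1}^p\alpha_\ell q^\ell=1-D+hD,\qquad
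\sum_{\ell=1}^p\beta_\ell q^\ell=1-D.
\end{equation}
Its order $p$ does not depend on $w$.

Polynomials act on sequences by $(qX)_n=X_{n-1}$. Given a trajectory, free or
not, define $Y=DX$ at times $n>-3N$, and $Z=hY$ at times $n\ge1$. Then
\eqref{eq:tar} says that $Y_n=Z_n+\eps_n$ in the first regime, and $Y_n=\eps_n$
in the second. We measure errors against the \emph{amplitude}
\[
A_n=\max_{-p<j\le n}4^{-(n-j)/N}|X_j|.
\]
For $-3N<j\le0$, we adopt the convention $\eps_j=Y_j^-$.

\begin{lem}\label{lem:local}
Let $n\ge1$, and suppose that $|\eps_j|\le\eta$ for $n-3N\le j\le n$. Then:
\begin{enumerate}
\item $|X_n-Y_n|\le\delta A_{n-1}$, and $|Y_{n-\ell}|\le CA_{n-1}$ for
  $1\le\ell\le3N$.
\item $|Y_n-Z_n^+|\le\eta+\delta A_{n-1}$. If $|Z_n|>\delta A_{n-1}$, then
  $|Y_n-Z_n^+|\le\eta$.
\item $\displaystyle Z_n\le\sum_{\ell:\,h_\ell>0}h_\ell Y_{n-\ell}^+
  -K\sum_{\ell\text{ forbidden}}Y_{n-\ell}^++\delta A_{n-1}+O(\eta)$.
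\item $A_n\le CA_{n-1}+O(\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
The values $X_j$ with $n-12N\le j<n$ have modulus at most $4^{12}A_{n-1}$. The
moduli of the coefficients of $D-1$ sum to at most $2H/J$. This gives (1).

Since $hD=-Jq(1-E^3)$, for every $j\ge1$ we have
\[
|Z_j+JX_{j-1}|\le\Delta_j,\qquad\text{where}\quad
\Delta_j=\frac{H^3}{J^2}\max_{j-p\le i<j}|X_i|.
\]
If $Z_j>\Delta_j$, then $X_{j-1}<0$ and $Y_j=Z_j+\eps_j$. If $Z_j<-\Delta_j$,
then $X_{j-1}>0$ and $Y_j=\eps_j$. In the remaining case $Y_j-\eps_j$ is $0$ or
$Z_j$, so it is within $\Delta_j$ of $Z_j^+$. Taking $j=n$ gives (2).

For $n-3N\le j<n$, the same argument, or the convention when $j\le0$, gives
\[
Y_j^-\le\eta+4^{12}H^3J^{-2}A_{n-1}.
\]
So the negative parts contribute at most $(J+H)\max_jY_j^-$ to $Z_n$, which is
at most $\delta A_{n-1}+O(\eta)$. This proves (3).

The positive coefficients of $h$ are weights of the program. Hence (1) and (3)
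give $Z_n^+\le CA_{n-1}+O(\eta)$, and (4) follows from (1) and (2).
\end{proof}

It remains to see that $Z_n$ is the input of the right node.

\begin{lem}\label{lem:share}
Let $F$ be a frame and $n\ge1$. Suppose that $|Y_j|\le\eta$ at all times
$j\in[n-3N,n)$ whose residue is outside $F$.
\begin{itemize}
\item If $F=\theta+\Pi$ and $n\equiv\theta+\pi_i$, then
  $Z_n=\sum_{j\ne i}W_{ij}Y_{n_j}+O(\eta)$, where $n_j$ is the last time before
  $n$ congruent to $\theta+\pi_j$.
\item If $F=\theta-\Pi$ and $n\equiv\theta-\pi_i$, then
  $Z_n=\sum_{j\ne i}W_{ji}Y_{n_j}+O(\eta)$, where $n_j$ is the last time before
  $n$ congruent to $\theta-\pi_j$.
\end{itemize}
\end{lem}
\begin{proof}
Lags between times of $F$ are not forbidden, and those which are at least $N$
have coefficient $0$. The lag $n-n_j$ is less than $N$. It is congruent to
$\pi_i-\pi_j$ in the first case, and to $\pi_j-\pi_i$ in the second.
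\end{proof}

\subsection{Regular Periods}

Fix a direct frame $\theta+\Pi$, with $\theta$ an integer. \emph{Period $k$}
consists of the times $\theta+(k-1)N<n\le\theta+kN$. The value of node $i$ in
this period is the value of $Y$ at time $\theta+(k-1)N+\pi_i$. The other times
are \emph{idle}. We write $R_k=(x_k,u_k,a_k)$ for the values of the registers.

\begin{defi}
Period $k$, with $\theta+kN\ge0$, is \emph{$\eta$-regular} if:
\begin{itemize}
\item[(R1)] $u_k>0$, $\norm{R_k}\le6C_0u_k$ and $A_{\theta+kN}\le48C_0^2u_k$;
\item[(R2)] the nodes $\bar u$, $\hat u$ and $u$ have values at least
  $u_k/(2\rho)$ in period $k$;
\item[(R3)] $|Y_n|\le\eta$ at all idle times of periods $k-2$, $k-1$ and $k$.
\end{itemize}
\end{defi}

Regularity reproduces itself, whether or not the machine is still running.

\begin{lem}\label{lem:step}
If $K$ is large enough, and then $\delta$ small enough, there is $\zeta>0$ with
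the following property. Suppose that period $k$ is $\eta$-regular with
$\eta\le\zeta u_k$, and that $|\eps_n|\le\eta$ in periods $k-2,\dots,k+1$. Then
the node values of period $k+1$ form an $(\omega,O(\eta))$-evaluation from
$R_k$ with $\omega\le c_0u_k$, and period $k+1$ is $\eta$-regular.
\end{lem}
\begin{proof}
By (R1) and $N$ applications of Lemma~\ref{lem:local}(4), we have
$A_n\le Cu_k$ throughout period $k+1$, if $\zeta$ is small.

Let $n$ be an idle time of this period. By Lemma~\ref{lem:frame}, it is
incompatible with one of the three times in (R2), which lies less than $2N$
steps earlier. By Lemma~\ref{lem:local}(1) and (3),
\[
Z_n\le Cu_k-Ku_k/(2\rho)+O(\eta)\le-u_k,
\]
for $K$ large and $\zeta$ small. For $\delta$ small, Lemma~\ref{lem:local}(2)
then gives $|Y_n|\le\eta$. So (R3) holds for period $k+1$.

By Lemma~\ref{lem:share}, at the time of each node, $Z_n$ is the input of that
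node up to $O(\eta)$. By Lemma~\ref{lem:local}(2), the node values form an
$(\omega,O(\eta))$-evaluation with $\omega=C\delta u_k+O(\eta)$. The
coordinates of $R_k$ are at least $-\omega$ by the bound on $Y_j^-$ in the
proof of that lemma. For $\delta$ and $\zeta$ small, $\omega\le c_0u_k$.

Lemma~\ref{lem:prog}(2) now gives (R2), the first two conditions in (R1), and
$u_{k+1}\ge u_k/3$. Finally, Lemma~\ref{lem:prog}(1) and
Lemma~\ref{lem:local}(1) show that, throughout period $k+1$,
\[
|X_n|\le C_0(6C_0+1)u_k+u_k\le16C_0^2u_k.
\]
Older values have been discounted by a further factor $4$. Hence
$A_{\theta+(k+1)N}\le16C_0^2u_k\le48C_0^2u_{k+1}$.
\end{proof}

\section{Stability and Escape}\label{sec:stability}

\subsection{Halting Inputs}

An arbitrary initial state has no reason to look like an encoding. The
following lemma says that the encoding appears by itself in any trajectory
which persists.

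\begin{lem}\label{lem:lock}
Let $K$ be large enough, and then $\delta$ small enough. Every free trajectory
which does not tend to $0$ has a $0$-regular period for some direct frame, at
arbitrarily late times.
\end{lem}
\begin{proof}
There are arbitrarily large $n_0$ with $A_{n_0}=|X_{n_0}|>0$, since otherwise
$A_n$ would decay geometrically. Take such an $n_0\ge20N$, and scale so that
$A_{n_0}=1$. Then $A_n\le C$ on $[n_0-14N,n_0]$. On $[n_0-13N,n_0]$,
Lemma~\ref{lem:local} applies with $\eta=0$. It gives $Y_n\ge-C\delta$ there,
and $|Y_{n_0}|\ge1-C\delta$. Hence $Y_{n_0}\ge1/2$.

\emph{A chain of ancestors.} Let $H_+\ge1$ be the sum of the positive weights
of the program. By Lemma~\ref{lem:local}(2) and (3), each time $n$ in this
interval satisfies
\[
Y_n\le H_+\max_{\ell:\,h_\ell>0}Y_{n-\ell}^++C\delta.
\]
For $\delta$ small, we can thus choose times $n_0>n_1>n_2>\cdots$ with
\[
h_{n_j-n_{j+1}}>0\qquad\text{and}\qquad Y_{n_j}\ge\tfrac12(2H_+)^{-j}.
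\]
We stop as soon as the chain falls below $n_0-12N$. All its gaps are less than
$N$ and it has at most $12N+2$ elements. Hence $Y_{n_j}\ge c$ for all $j$.

\emph{The frame.} Suppose that $n\le n_0$ follows an element of the chain at a
forbidden lag. Then $Z_n\le C-Kc\le-1$ for $K$ large, and so $Y_n=0$. In
particular, any four consecutive elements of the chain are pairwise compatible,
as they span less than $3N$ steps.

Three consecutive elements have distinct residues. Otherwise, two consecutive
gaps would add up to $N$. They would then be congruent to $\pi_i-\pi_j$ and
$\pi_j-\pi_i$ with $W_{ij},W_{ji}>0$, against \eqref{eq:nocycle}. By
Lemma~\ref{lem:frame} and induction, the whole chain lies in one frame $F$.

Every $n\in[n_0-9N,n_0]$ is preceded, within $3N$ steps, by three consecutive
elements of the chain. If its residue is outside $F$, it is incompatible with
one of them, so $Y_n=0$. Now apply Lemmas~\ref{lem:share}
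and~\ref{lem:local}(2) on $[n_0-6N,n_0]$. The values of $Y$ at the times of $F$
are successive evaluations, with tolerance $\omega=C\delta$, of the program if
$F$ is direct, and of the transposed program if $F$ is mirrored. The mirrored
case is impossible, because Lemma~\ref{lem:transpose} would give
$Y_{n_0}\le C\delta$.

\emph{The unit.} So $F$ is direct. Let $n_0$ lie in period $k+1$. Periods $k-1$
and $k$ are complete evaluations, and the part of period $k+1$ up to $n_0$ can
be extended to one. Using Lemma~\ref{lem:prog}(1) twice,
\[
\tfrac12\le Y_{n_0}\le C_0(\norm{R_k}+\omega),\qquad
\norm{R_k}\le C_0(u_{k-1}^++\omega).
\]
For $\delta$ small, this gives $u_{k-1}\ge1/(4C_0^2)$ and
$\omega\le c_0u_{k-1}$. Lemma~\ref{lem:prog}(2) then yields (R2), the bound
$\norm{R_k}\le6C_0u_k$, and $u_k\ge1/(12C_0^2)$. At the end of period $k$ the
amplitude is at most $4$, hence at most $48C_0^2u_k$. We have already proved
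(R3) with $\eta=0$.
\end{proof}

The requirements on $K$ and $\delta$ in Lemmas~\ref{lem:step}
and~\ref{lem:lock} are finitely many inequalities involving constants
computable from the program. We fix $K$, and then $J$, satisfying all of them.
This completes the algorithm of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:halt}
If $\U$ halts on $w$, every free trajectory tends to $0$.
\end{prop}
\begin{proof}
Suppose that one does not. By Lemmas~\ref{lem:lock} and~\ref{lem:step}, all
periods from some point on are $0$-regular, and each is an
$(\omega,0)$-evaluation from the previous registers $R_k$, with
$\omega\le c_0u_k$.

If $R_k$ is good for $r$, then $x_k/u_k\in Q_r$. By Lemma~\ref{lem:prog}(3), we
then have \emph{exactly} $x_{k+1}/u_{k+1}=g_r(x_k/u_k,1)$. Since $\M_w$ is
mortal, Lemma~\ref{lem:decode} shows that some $R_k$ is not good.

By Lemma~\ref{lem:prog}(4), $a_{k+1}\le u_{k+1}/(8\rho)$, so $R_{k+1}$ is not
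good either. By induction, $a_j\le u_j/(8\rho)$ and $u_{j+1}\le2u_j/3$ for all
$j>k$. Thus $u_j\to0$, and (R1) gives $X_n\to0$, a contradiction.
\end{proof}

\subsection{Non-Halting Inputs: Growing Truncation Levels}

We now truncate the noise in the manner of~\cite{BDH21}, raising the level
after each period. The unit grows fast enough to absorb both this increase and
the precision demanded by the growing stacks.

\begin{prop}\label{prop:escape}
If $\U$ does not halt on $w$, there is a nonempty open set of initial states
from which $\norm{\bX_n}\to\infty$ with probability at least $1/2$. From these
states, the skeleton diverges as well.
\end{prop}
\begin{proof}
Take $\theta=0$ and $\eta_k=2^k\eta_0$, where
$\eta_0=2+2N\,\mathbb E|\eps_1|$. By Markov's inequality, the probability that
$|\eps_n|>\eta_k$ at some time $n$ of some period $k\ge1$ is at most
\[
\sum_{k\ge1}\frac{N\,\mathbb E|\eps_1|}{2^k\eta_0}\le\frac12.
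\]
From now on, we fix any noise sequence which respects all these levels. The
zero sequence is one of them.

Let $\kappa_0,\kappa_1,\dots$ be the infinite run of $\M_w$. The stacks
$\kappa_{k,i}$ of $\kappa_k$ have length at most $\mu(k+1)$. Let $\Theta$ be
large. Define $Y^*_n$, for $n\le0$, to be zero except at the following nodes of
period $0$:
\[
x_i=\Theta\,\gamma_{\kappa_{0,i}}(1/2),\qquad
\bar u=\hat u=u=\Theta,\qquad a=4\Theta.
\]
Solve $DX^*=Y^*$ recursively, with $X^*_n=0$ for $n\le-N$. The moduli of the
coefficients of $D-1$ sum to at most $1/2$, so $|X^*_n|\le8\Theta$. Start from
any state with $\norm{\bX_0-\bX_0^*}<1$. Then $|Y_n-Y_n^*|\le2$ for
$-3N<n\le0$, and period $0$ is $\eta_0$-regular.

Put $\xi_{k,i}=\gamma_{\kappa_{k,i}}^{-1}(x_{k,i}/u_k)$. If $\Theta$ is large
enough, we claim that every period $k\ge0$ is $\eta_k$-regular and satisfies
\begin{equation}\label{eq:inv}
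u_k\ge\Theta\rho^k/2,\qquad a_k\ge3u_k,\qquad\xi_k\in[1/4,3/4]^s.
\end{equation}
Initially $u_0=\Theta+O(1)$ and $\xi_{0,i}=1/2+O(1/\Theta)$, so the claim holds
for $k=0$.

Assume it up to $k$, and let $r$ be the rule which applies to $\kappa_k$. Write
$\kappa_{k,i}=v_{r,i}\,v$. Then $\psi_{r,i}(x_k,u_k)/u_k=\gamma_v(\xi_{k,i})$,
which lies in $[1/B,1-1/B]$. So $R_k$ meets all the hypotheses of
Lemma~\ref{lem:prog}(3). Moreover $\eta_{k+1}/u_k\le4\eta_0/\Theta$, so
Lemma~\ref{lem:step} applies with $\eta=\eta_{k+1}$. Therefore period $k+1$ is
$\eta_{k+1}$-regular, $a_{k+1}\ge3u_{k+1}$, and
\[
\frac{u_{k+1}}{\rho^{k+1}}=\frac{u_k}{\rho^k}
 +O\Bigl(\frac{\eta_k}{\rho^k}\Bigr),\qquad
\frac{x_{k+1,i}}{u_{k+1}}=\gamma_{\kappa_{k+1,i}}(\xi_{k,i})
 +O\Bigl(\frac{\eta_k}{\Theta\rho^k}\Bigr).
\]
The inverse of $\gamma_{\kappa_{k+1,i}}$ has slope at most $B^{\mu(k+2)}$.
Since $\rho=4B^\mu$, we obtain
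\[
\norm{\xi_{k+1}-\xi_k}=O\bigl(2^{-k}\eta_0/\Theta\bigr).
\]
The hidden constants depend neither on $k$ nor on $\Theta$. Summing these
increments, we get $u_{k+1}/\rho^{k+1}=\Theta+O(\eta_0)$ and
$\xi_{k+1,i}=1/2+O(\eta_0/\Theta)$. For $\Theta$ large, independently of $k$,
this gives \eqref{eq:inv} at $k+1$.

For $n$ in period $k+1$, the value $u_k$ is one of the $Y_j$ with $n-2N<j<n$.
It is therefore a combination of coordinates of $\bX_n$, with coefficients
those of $D$. Hence $\norm{\bX_n}\ge u_k/2\to\infty$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The model is \eqref{eq:coeffs}. Part (1) follows from
Proposition~\ref{prop:halt} and Lemma~\ref{lem:erg}.

For part (2), the chain enters the open set of Proposition~\ref{prop:escape} at
time $p$ with positive probability, from every initial state. It thus diverges
with positive probability from every state. If it were started from a
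stationary distribution $\nu$, Fatou's lemma would bound the probability of
divergence by $\nu\{x\mid\norm x>S\}$ for every $S$. This probability would
then be $0$, a contradiction.
\end{proof}

\subsection{On Criteria and Related Models}

The two cases of Theorem~\ref{thm:main} lie at opposite extremes, so the choice
among the usual notions of stability does not matter.

\begin{cor}
For some $p$, with standard Gaussian noise and rational coefficients, it is
undecidable whether \eqref{eq:tar} has a stationary distribution, and whether
it is geometrically ergodic. In particular, neither property is described by a
Boolean combination of polynomial inequalities over $\Q$.
\end{cor}

Writing the skeleton with companion matrices answers the question
of~\cite{BT99,BT00}.

\begin{cor}
For some $p$, it is undecidable, given $A_-,A_+\in\Q^{p\times p}$, whether all
orbits tend to $0$ under the map which applies $A_-$ when the first coordinate
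is at most $0$, and $A_+$ otherwise. This remains so if the two matrices differ
in a single row.
\end{cor}

The same proof covers the censored autoregression, or dynamic Tobit
model~\cite{dJH11}.

\begin{cor}
For some $p'$, with standard Gaussian noise and rational $h_\ell$, it is
undecidable whether the chain
$Y_n=(h_1Y_{n-1}+\dots+h_{p'}Y_{n-p'}+\eps_n)^+$ has a stationary distribution.
\end{cor}
\begin{proof}
Use the same $h$, with $p'=3N$ and $X=Y$, padding the initial segment with
zeros. Here $Y\ge0$ and $|Y_n-Z_n^+|\le|\eps_n|$, so Lemma~\ref{lem:local}
holds. Propositions~\ref{prop:halt} and~\ref{prop:escape} follow as before,
with $X^*=Y^*$ and the open set taken relative to $[0,\infty)^{p'}$. This set
is reached with positive probability from every state.

The drift inequality in Lemma~\ref{lem:erg} also holds, since the recursion is
continuous and positively homogeneous. For $T\ge p'$, the state $0$ is reached
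in $T$ steps with a probability bounded below on bounded sets. This gives
irreducibility, aperiodicity and the required small sets.
\end{proof}

\section{Conclusions}

We have shown that the two-regime threshold autoregression, despite its single
comparison, admits no effective stationarity criterion. Growing truncation
levels let an infinite computation survive the noise, while negative
coefficients at the unused lags force every persistent trajectory to be a
computation.

The order $p$ produced by the proof is enormous, and we have made no attempt to
reduce it. The theorem therefore leaves room for exact criteria at the small
orders used in practice. Where does undecidability begin? Another question
concerns continuity. Our two regimes disagree slightly on the threshold, by the
term involving $E^3$, and the exactness of the simulation depends on this term.
We do not know whether the result holds when the regimes differ only in the
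coefficient of $X_{n-1}$.

Finally, our reduction shows that the nonstationary models cannot be
enumerated. Can the stationary ones be? A positive answer would mean that every
stationary threshold autoregression has a finite certificate, even though no
algorithm can bound the search for it.

\end{document}
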